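# Finite-size corrections to all orders and the toroidal partition function of the asymmetric six-vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partition function of the asymmetric six-vertex model on an $M\times N$ torus is expanded to all orders in the inverse size. The expansion is proved, without assumptions on the Bethe roots, in an open part of the critical phase. This part contains a strong-field regime for every $\Delta$, and a neighborhood of the critical free-fermion model at every nonzero field. At fixed arrow densities only integer powers of the area occur, and each coefficient is a modular invariant polynomial in Eisenstein series. Summing over the densities gives the modified Coulombic partition function of Noh and Kim as the leading term. The first correction is of order $1/N$, is caused by incommensurability, and is given explicitly by third derivatives of the bulk free energy.

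## I. Introduction

The six-vertex model in a horizontal field $h$ and a vertical field $v$ is known as the asymmetric six-vertex (ASSV) model. It describes ferroelectrics, equilibrium crystal shapes and driven lattice gases, and its Bethe ansatz solution is classical [1–3]. Its disordered phase is expected to scale to the Gaussian model, whose partition function on a torus is the Coulombic one [4].

Consider a torus of $N$ columns and $M$ rows, with area $V=MN$. Let $f(h,v)$ be the bulk free energy, $H$ its Hessian determinant, and $\rho_L,\rho_D$ the bulk densities of left and down arrows. From the transfer-matrix levels at order $1/N$, Noh and Kim [5] obtained

$$
\mathcal Z\,e^{Vf}\simeq\frac1{|\eta(\tau)|^2}\sum_{m,n\in\mathbb Z}e^{-2\pi im\alpha}\,\mathsf q^{\Delta_{m,n-\beta}}\,\bar{\mathsf q}^{\bar\Delta_{m,n-\beta}},\qquad g=\frac{2}{\pi\sqrt H}. \tag{1}
$$

Here $\mathsf q=e^{2\pi i\tau}$ with $\tau=\tau'+i\tau''$, $\eta$ is the Dedekind function, and $\Delta_{m,n},\bar\Delta_{m,n}=\frac14(m/\sqrt g\pm n\sqrt g)^2$. The mismatch parameters $\alpha,\beta$ are the fractional parts of $M\rho_L,N\rho_D$. The derivation assumes that the Bethe roots condense on a curve, that the phase function has an expansion in $1/N$, and that particle-hole levels exhaust the relevant spectrum. It gives no error term.

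For free fermions the constant term has since been proved [6,7], and expansions to all orders are known for dimers [8,9]. With interaction, there are rigorous results on Bethe roots and individual levels at $h=0$ [10,11], and on the leading eigenvalue of square ice in fields [12]. Gaussian height fluctuations are established near the free-fermion point [13] and in part of the zero-field model [14]. Higher finite-size corrections have been calculated for levels of the symmetric XXZ chain [15–17]. We know of no published proof of Eq. (1) for the interacting ASSV model, and of no calculation of its corrections.

In this paper we extend Eq. (1) to a complete asymptotic series and prove it in an open region. The anisotropy $\delta$ and the interaction parameter $\widetilde\Delta=\Delta/\cosh2h$ are recalled in Sec. II. Fix any $h_0,\delta_0>0$ and $0<q_0<\frac12$, and let

$$
\mathcal R:\qquad |h|>h_0,\quad|\delta|<\delta_0,\quad q_0<\rho_D<1-q_0,\quad|\widetilde\Delta|<\Delta_0, \tag{2}
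$$

where $\Delta_0>0$ is sufficiently small in terms of $h_0,\delta_0,q_0$.

Let $Z_{L,Q}$ be the total zero-field weight of the configurations with $L$ left arrows per column and $Q$ down arrows per row. Let $\sigma=f+h(1-2\rho_L)+v(1-2\rho_D)$, regarded as a function of the densities. With subscripts denoting derivatives, put

$$
g=\frac{\sqrt{\sigma_{LL}\sigma_{DD}-\sigma_{LD}^2}}{2\pi},\qquad\zeta=\frac{\sigma_{LD}+2\pi ig}{\sigma_{LL}},\qquad\tau=\frac MN\zeta,\qquad\Gamma=\frac{\sqrt{g/\tau''}}{|\eta(\tau)|^2}. \tag{3}
$$

These $g$ and $\tau$ coincide with those of [5]. In terms of the Eisenstein series $E_{2k}(\tau)=1+O(\mathsf q)$, define

$$
\mathcal G_2=\frac MN\Big(E_2-\frac3{\pi\tau''}\Big),\qquad\mathcal G_4=\frac{M^2}{N^2}E_4,\qquad\mathcal G_6=\frac{M^3}{N^3}E_6 . \tag{4}
$$

The quantities $\Gamma$ and $\mathcal G_{2k}$ are modular invariant (App. C). The error terms in the two theorems are uniform on compact subsets of $\mathcal R$, for $M/N$ in a compact subset of $(0,\infty)$.

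**Theorem 1.** *In $\mathcal R$, $\sigma$ is analytic with positive definite Hessian. If $L/M$ and $Q/N$ are the densities at a point of $\mathcal R$, then for every $n$*

$$
Z_{L,Q}=e^{-V\sigma}\,\Gamma\,\Big[1+\sum_{j=1}^{n-1}\frac{K_j}{V^j}+O(V^{-n})\Big]. \tag{5}
$$

*Each $K_j$ is a polynomial of total weight at most $6j$ in $\mathcal G_2,\mathcal G_4,\mathcal G_6$ and their conjugates. Its coefficients are analytic in the densities and independent of $M$ and $N$.*

**Theorem 2.** *At every point of $\mathcal R$ and for every $n$,*

$$
\mathcal Z\,e^{Vf}=\Gamma\sum_{k,k'\in\mathbb Z}e^{-\pi g|k-\alpha+\tau(k'-\beta)|^2/\tau''}\Big[1+\sum_{j=1}^{n-1}\frac{\Psi_j}{N^j}\Big]+O(N^{-n}). \tag{6}
$$

*Here $\Psi_j$ is a polynomial in $(k-\alpha,k'-\beta)$ of degree at most $3j$ and parity $(-1)^j$. The leading term equals Eq. (1). With $\mathcal D=\frac{k-\alpha}M\partial_{\rho_L}+\frac{k'-\beta}N\partial_{\rho_D}$, the first correction is*

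$$
\frac{\Psi_1}N=\frac12\mathcal D\ln\sigma_{LL}+\frac\pi6\,\mathrm{Im}\big[E_2(\tau)\,\mathcal D\tau\big]-\frac V6\,\mathcal D^3\sigma . \tag{7}
$$

Every $\Delta$, including $|\Delta|>1$, is covered once $|h|$ is large. By interchanging rows and columns, every critical point of the free-fermion model with $(h,v)\ne(0,0)$ has a neighborhood that is covered. We do not prove the theorems in the whole critical phase.

The paper is arranged as follows. In Sec. II we solve the Bethe equations for all quantum numbers and show that this gives the full spectrum. In Sec. III we extend the Euler–Maclaurin method of [5,18] to all orders, treating the sum over roots as a linear functional, as in [17]. In Sec. IV we sum over levels with the Bloch–Okounkov theorem [19,20]. The appearance of quasimodular forms in deformations of the free boson is known from Dijkgraaf's work [21]. Section V discusses the results. Appendix A treats variations of the Fermi points, App. B bounds all levels, and App. C gives the modular properties.

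## II. The asymmetric six-vertex model

We use the conventions of [5]. Vertices 1–4 carry the arrows (right, up), (left, down), (right, down) and (left, up). The weights are

$$
w_{1,2}=e^{\delta/2\pm(h+v)},\qquad w_{3,4}=e^{-\delta/2\pm(h-v)},\qquad w_5=w_6=c>0,
$$

and $\Delta=\cosh\delta-c^2/2$. Let $T_Q(h)$ be the row transfer matrix at $v=0$ in the sector with $Q$ down arrows. Then

$$
\mathrm{Tr}\,T_Q(h)^M=\sum_LZ_{L,Q}\,e^{hN(M-2L)},\qquad\mathcal Z=\sum_Qe^{vM(N-2Q)}\,\mathrm{Tr}\,T_Q(h)^M. \tag{8}
$$

The reflections of the lattice in its two axes act as $(h,v,\delta)\to(-h,v,-\delta)$ and $(h,-v,-\delta)$. They preserve $\mathcal R$, send $\tau$ to $-\bar\tau$, and preserve the form of both theorems. We may therefore assume $h<-h_0$ and $\delta\le0$.

Positive constants are written $C$ and $\gamma$. Those that restrict the choice of $\Delta_0$ depend only on $h_0,\delta_0,q_0$. Put

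$$
r=e^{2h},\qquad A=(e^{-\delta}-2\Delta)r,\qquad B=e^\delta r,\qquad s=A+B=c^2r,
$$

$$
R(p)=\frac{1+Ae^{ip}}{1-Be^{ip}},\qquad S(p,p')=1+r^2e^{i(p+p')}-2\Delta re^{ip}.
$$

In $\mathcal R$ we have $|\Delta|r<\Delta_0\le\frac12$. Hence $(B,s)$ lies in the compact set

$$
\mathcal K:\qquad0\le B\le e^{-2h_0},\quad0\le s\le2\cosh\delta_0+1 .
$$

We need the Bethe ansatz at the complex field $h+iy/2$ with $y$ real [1,3,22]. Suppose that the numbers $z_j=e^{i(p_j-y)}$ are distinct, that no $p_j$ is a pole of $R$, that no $S(p_i,p_j)$ vanishes, and that

$$
z_i^N=(-1)^{Q-1}\prod_{j=1}^Q\frac{S(p_i,p_j)}{S(p_j,p_i)} . \tag{9}
$$

Then the vector

$$
\psi(\ell_1<\dots<\ell_Q)=\sum_{P\in S_Q}\mathrm{sgn}P\prod_{i<j}S(p_{Pi},p_{Pj})\prod_jz_{Pj}^{\ell_j}
$$

satisfies $T_Q(h+iy/2)\psi=\Lambda\psi$, where

$$
\Lambda=\Lambda_*\Big[\prod_jR(p_j)+e^{iNy}B^{N-Q}\prod_j\big(2\Delta r-BR(p_j)\big)\Big],\qquad\Lambda_*=e^{-N(h+iy/2+\delta/2)+Q\delta}. \tag{10}
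$$

The two terms are $\Lambda_L$ and $\Lambda_R$ of [5]. This is an algebraic identity, valid also for complex $\Delta$.

Let $\kappa=h_0/4$ and $\Theta(p,p')=-i\ln[S(p,p')/S(p',p)]$, on the branch that vanishes at $\Delta=0$. For $|\mathrm{Im}\,p|,|\mathrm{Im}\,p'|\le4\kappa$ we have $|1+r^2e^{i(p+p')}|\ge1-e^{-2h_0}$. In this domain, and for complex $\Delta$ with $|\Delta|r<\Delta_0$, the function $\Theta$ is therefore holomorphic, $2\pi$-periodic, antisymmetric, and bounded by

$$
\theta=C|\Delta|r .
$$

Let $\mathcal H$ be either of two Banach spaces of bounded holomorphic functions. The first consists of the periodic functions on the strip $|\mathrm{Im}\,x|<\kappa$. The second consists of the functions on the rectangle $\Omega$: $|\mathrm{Re}\,x|<\pi(1-q_0/2)$, $|\mathrm{Im}\,x|<\kappa$. For $\nu\in\mathcal H^*$, the notation $\nu_{x'}[\,\cdot\,]$ means that $\nu$ acts on the variable $x'$.

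**Lemma 1.** *For $\|\nu\|<2$, the equation*

$$
p(x)=x+\nu_{x'}\big[\Theta(p(x),p(x'))\big] \tag{11}
$$

*has a unique solution $p_\nu$ with $\|p_\nu-x\|\le\kappa$. It is holomorphic in $\nu$ and in the parameters, and $\|p_\nu-x\|\le2\theta$. For $\|\nu\|\le1$, its first two derivatives with respect to $\nu$ are $O(\theta)$.*

*Proof.* By Cauchy's estimate, the first derivatives of $\Theta$ are at most $\theta/2\kappa$ where $|\mathrm{Im}\,p|,|\mathrm{Im}\,p'|\le2\kappa$. As a map of $p-x$ in the ball of radius $\kappa$, the right side of (11) thus has Lipschitz constant at most $2\theta/\kappa$. Its image lies in the ball of radius $2\theta$. For $\theta\le\kappa/4$ it is a contraction. The iterates are holomorphic and converge uniformly. Cauchy's estimate in $\nu$ gives the last claim. ∎

For a measure supported inside $\Omega$, uniqueness shows that the two spaces give the same solution.

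Let $\mathbb K=(\mathbb Z+\frac{Q-1}2)\cap(-\frac N2,\frac N2]$. To a subset $I\subset\mathbb K$ with $Q$ elements we attach the measure

$$
\nu_I=\frac1N\sum_{k\in I}\delta_{x_k},\qquad x_k=\frac{2\pi k}N+y .
$$

By (11) on the strip, the numbers $p_{\nu_I}(x_k)$, $k\in I$, solve (9). They are distinct modulo $2\pi$, because $|p_{\nu_I}'-1|\le\frac12$ on the real axis. Let $\Lambda_I$ be the corresponding value of (10).

**Lemma 2.** *The $\Lambda_I$ are all the eigenvalues of $T_Q(h+iy/2)$, with their algebraic multiplicities.*

*Proof.* Fix $N,Q,h,y,\delta$. At $\Delta=0$, $S$ is symmetric and nonzero, so the vectors $\psi_I$ are nonzero multiples of the plane-wave Slater determinants. They form a basis, and by continuity they still do for $\Delta$ near $0$. There $\det(z-T_Q)=\prod_I(z-\Lambda_I)$. Both sides are holomorphic in the disc $|\Delta|r<\Delta_0$, so the identity holds throughout it. ∎

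Deformation from $\Delta=0$ is a familiar approach to completeness; see [23] for the symmetric chain. Here the field $h\ne0$ keeps the zeros of $S$ away from the roots, uniformly in $N$.

To classify the levels, take $q\in(q_0,1-q_0)$ and the Fermi sea $I_*=\{k\in\mathbb K:|k|\le qN/2\}$. Define the excitation number

$$
W(I)=\sum_{k\in I\triangle I_*}\big|\,|k|-qN/2\,\big| .
$$

For every $\gamma>0$, uniformly in $N$,

$$
\sum_Q\sum_Ie^{-\gamma W(I)}\le C . \tag{12}
$$

Indeed, for each parity of $Q$ the sum is at most $\prod_{k\in\mathbb K}\big(1+e^{-\gamma||k|-qN/2|}\big)$.

When $q=Q/N$ and $N$ is large, the sets with $W\le\ln^2N$ are labeled in the usual way by an integer $m$ and two partitions $\lambda^\pm$. One shifts the sea by $m$. One then moves the $i$th particle from the right end outward by $\lambda_i^+$, and the $i$th from the left end outward by $\lambda_i^-$. For this level,

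$$
W=m^2+|\lambda^+|+|\lambda^-| .
$$

## III. Summation formula

For a partition $\lambda$ and $k\ge1$, define

$$
P_k(\lambda)=\sum_{i\ge1}\Big[(\lambda_i-i+\tfrac12)^k-(-i+\tfrac12)^k\Big]+\frac{\mathsf B_{k+1}(\frac12)}{k+1},
$$

where $\mathsf B_k$ is the Bernoulli polynomial. In particular $P_1=|\lambda|-\frac1{24}$. With $x_\pm=t\pm\pi q$, introduce the following functional on the rectangle $\Omega$:

$$
\nu[\phi]=\frac1{2\pi}\Big\{\int_{x_-}^{x_+}\phi\,dx+\sum_{k=1}^n\frac{t_k^+\phi^{(k)}(x_+)+(-1)^kt_k^-\phi^{(k)}(x_-)}{k!}\Big\}. \tag{13}
$$

Take $q=Q/N$, $|y|\le\pi/N$, and a level $(m,\lambda^\pm)$ with $W\le\ln^2N$. Set

$$
t=y+\frac{2\pi m}N,\qquad t_k^\pm=\Big(\frac{2\pi}N\Big)^{k+1}P_k(\lambda^\pm). \tag{14}
$$

The summation formula is

$$
\|\nu_I-\nu\|\le C_n\Big(\frac{1+W}N\Big)^{n+2}. \tag{15}
$$

To prove it, note that the points of the shifted sea are the midpoints of the $Q$ equal cells of $[x_-,x_+]$. The midpoint Euler–Maclaurin formula gives the integral and the Bernoulli terms, with remainder $O(N^{-n-2})\|\phi\|$. The Bernoulli terms vanish for even $k$. At most $W$ particles are moved, and their old and new positions lie within $2\pi(1+W)/N$ of $x_\pm$. Taylor expansion at $x_\pm$ gives the other terms of $P_k$, with the remainder in (15). All derivatives of $\phi$ are bounded by Cauchy's estimate.

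The function $\Phi=\ln R$ is holomorphic on the rectangle

$$
\Pi:\qquad|\mathrm{Re}\,p|\le\pi(1-q_0/4),\quad|\mathrm{Im}\,p|\le2\kappa .
$$

Since $R=1+se^{ip}/(1-Be^{ip})$, the ratio $\Phi/s$ extends analytically to $s=0$. It is therefore bounded on $\mathcal K\times\Pi$. For real $x$,

$$
\frac d{dx}\frac{\ln|R(x)|}s=-\frac{(1+AB)\sin x}{|1+Ae^{ix}|^2\,|1-Be^{ix}|^2},\qquad1+AB\ge1-B^2>0. \tag{16}
$$

For small $\theta$ we have $p_\nu(\Omega)\subset\Pi$. The energy functional

$$
\mathcal E[\nu]=-\nu[\Phi\circ p_\nu]=-\nu[\Phi]+O(s\theta) \tag{17}
$$

is then holomorphic for $\|\nu\|<2$.

Let $\mathcal F$ be $\mathcal E$ evaluated on (13). It is holomorphic in $q$, and in $t,t_k^\pm$ near zero. Give $t$ weight $1$ and $t_k^\pm$ weight $k+1$. Let $\mathcal F_w$ be the part of weight $w$ in the Taylor series, which does not depend on $n$ once $n\ge w-1$.

Two symmetries constrain $\mathcal F$.

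- The functions $\Theta$ and $\Phi$ depend on $h$ and $p$ only through $p-2ih$. By uniqueness in Lemma 1, $\mathcal F$ depends on $h$ and $t$ only through $h+it/2$. Thus $\partial_t=\frac i2\partial_h$.
- For real parameters, $\overline{\Theta(p,p')}=-\Theta(-\bar p,-\bar p')$ and $\overline{\Phi(p)}=\Phi(-\bar p)$. If $\check\nu$ is the mirror image of a real measure $\nu$, then

$$
p_{\check\nu}(x)=-\overline{p_\nu(-\bar x)},\qquad\mathcal E[\check\nu]=\overline{\mathcal E[\nu]} . \tag{18}
$$

In particular $\mathcal F_0$ is real. We define

$$
e(h,q)=h+\tfrac12\delta-\delta q+\mathcal F_0 ,
$$

$$
\rho_D=q,\qquad\rho_L=\tfrac12(1+e_h),\qquad v=-\tfrac12e_q,\qquad f=e-v(1-2q),\qquad\sigma=e+h(1-2\rho_L).
$$

Equations (5) and (6) will show that these are the true thermodynamic functions.

Put $u=-\mathrm{Re}\,\Phi'(\pi q)/s$. By (16), $u\ge\gamma$. At $t=t_k^\pm=0$, Eq. (17) and Cauchy's estimate give

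$$
\mathcal F_{tt}=-\tfrac14e_{hh}=s\,[u/\pi+O(\theta)]>0,\qquad\mathcal F_{qq}=e_{qq}=s\,[\pi u+O(\theta)]>0 . \tag{19}
$$

The Legendre transformation gives $\sigma_{LL}=-4/e_{hh}$, $\sigma_{LD}=2e_{hq}/e_{hh}$ and $\sigma_{DD}=e_{qq}-e_{hq}^2/e_{hh}$. So $\sigma$ is analytic with positive definite Hessian, and (3) becomes

$$
g=\frac1\pi\sqrt{-\frac{e_{qq}}{e_{hh}}}=\frac2{\pi\sqrt H},\qquad\zeta=-\frac12e_{hq}+\frac i2\sqrt{-e_{hh}e_{qq}} . \tag{20}
$$

Put $\omega=-i\zeta$ and $\nabla=(8g)^{-1/2}(ig\,\partial_h+\pi^{-1}\partial_q)$. We show in App. A that the coefficients of $t_1^+$ and $t_2^+$ in $\mathcal F$ are $\omega/2\pi$ and $\nabla\omega/4\pi$. Those of $t_1^-$ and $t_2^-$ are their conjugates. Together with $\partial_t=\frac i2\partial_h$, this gives

$$
\begin{aligned}
\mathcal F_1&=-i(1-\rho_L)\,t,\\
\mathcal F_2&=-\frac{e_{hh}}8t^2+\frac{\omega t_1^++\bar\omega t_1^-}{2\pi},\\
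\mathcal F_3&=-\frac{ie_{hhh}}{48}t^3+\frac{it\,(\omega_ht_1^++\bar\omega_ht_1^-)}{4\pi}+\frac{\nabla\omega\;t_2^++\overline{\nabla\omega}\;t_2^-}{4\pi}.
\end{aligned} \tag{21}
$$

## IV. Finite-size corrections of the spectrum and the partition function

Consider a level with $W\le\ln^2N$, at $q=Q/N$ and $|y|\le\pi/N$. Its roots lie in $\Pi$, where $|R|$ is bounded below. For small $\Delta_0$ we therefore have $|2\Delta r-BR|\le e^{-h_0}|R|$. The second term of (10) is then at most $e^{-h_0N}$ times the first in modulus.

The first term is $\Lambda_*e^{-N\mathcal E[\nu_I]}$. The variables (14) of weight $w$ are $O\big(((1+W)/N)^w\big)$. Equation (15) and Taylor's theorem thus give, for every $n$,

$$
\ln\Lambda_I=\ln\Lambda_*-N\sum_{w=0}^{n+1}\mathcal F_w+O\Big(\frac{(1+W)^{n+2}}{N^{n+1}}\Big). \tag{22}
$$

The terms with $w\le2$ reproduce the spectrum of [5]. By (21), the splitting of the conformal towers at order $N^{-2}$ is also fixed by derivatives of the bulk free energy.

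All other levels are controlled by the following bound, proved in App. B.

**Lemma 3.** *Let $(h,q)$ belong to $\mathcal R$ and let $|y|\le\pi/N$. For every $0\le Q\le N$ and every $I$,*

$$
|\Lambda_I|\le\exp\Big\{-N\Big[e+e_q\Big(\frac QN-q\Big)\Big]-\frac{\gamma sW(I)-C}N\Big\}. \tag{23}
$$

Together with Lemma 2, this shows that the levels $(m,\lambda^\pm)$ exhaust the low-lying spectrum.

We also use the Bloch–Okounkov theorem [19,20]. For a function $F$ of partitions, let

$$
\langle F\rangle=\frac{\sum_\lambda F(\lambda)\,\mathsf q^{|\lambda|}}{\sum_\lambda\mathsf q^{|\lambda|}} .
$$

The theorem states that $\langle P_{k_1}\cdots P_{k_l}\rangle$ is a polynomial in $E_2,E_4,E_6$, homogeneous of weight $\sum_i(k_i+1)$. In particular it vanishes when this weight is odd.

**Proof of Theorem 1.** Take the point $(h,q)$ with $q=Q/N$ and $\rho_L=L/M$. Fourier inversion of (8) and Lemma 2 give

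$$
Z_{L,Q}\,e^{hN(M-2L)}=\frac N{2\pi}\int_{-\pi/N}^{\pi/N}dy\;e^{-iyN(M-2L)/2}\sum_I\Lambda_I^M .
$$

By (23) and (12), the levels with $W>\ln^2N$ contribute $O(e^{-Ve-\gamma\ln^2N})$, where $e=e(h,q)$. For the others we insert (22), with $n$ replaced by $2n$.

The phases from the Fourier factor, from $\Lambda_*^M$ and from $e^{-V\mathcal F_1}$ combine to

$$
e^{i(t-y)N(M-L)}=e^{2\pi im(M-L)}=1 .
$$

The weight-two term gives

$$
e^{-V\mathcal F_2}=e^{-V\mathcal F_{tt}t^2/2}\;\mathsf q^{P_1(\lambda^+)}\,\bar{\mathsf q}^{P_1(\lambda^-)},
$$

whose modulus is at most $Ce^{-\gamma W}$.

For $w\ge3$ we have $V\mathcal F_w=O\big(N^{2-w}(1+W)^w\big)$, which tends to zero uniformly on the retained levels. We may therefore expand the exponential of these terms. The remainder at order $N^{-2n}$ is $O\big(N^{-2n}(1+W)^C\big)$, which is summable against $e^{-\gamma W}$. The restriction on $W$ can then be removed from each term, at a cost $O(e^{-\gamma\ln^2N})$.

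The sum over $m$ and the integral over $y$ now form an integral over all real $t$. The leading term is

$$
\frac N{2\pi}\sqrt{\frac{2\pi}{V\mathcal F_{tt}}}\;\frac1{|\eta(\tau)|^2}=\Gamma,
$$

since $g/\mathrm{Im}\,\zeta=1/(2\pi\mathcal F_{tt})$ by (19) and (20). We obtain the asymptotic series

$$
\frac{Z_{L,Q}\,e^{V\sigma}}\Gamma\sim\sum_{l\ge0}\frac{(-V)^l}{l!}\sum_{w_1,\dots,w_l\ge3}\big\langle\mathcal F_{w_1}\cdots\mathcal F_{w_l}\big\rangle . \tag{24}
$$

In this average, $t$ is a centered Gaussian variable of variance $1/(V\mathcal F_{tt})$. The partitions $\lambda^+$ and $\lambda^-$ are averaged separately, with nomes $\mathsf q$ and $\bar{\mathsf q}$.

Consider a monomial in (24) of degree $d$ in $t$, of weight $d_+$ in the $t_k^+$, and of weight $d_-$ in the $t_k^-$. Its average vanishes unless $d,d_+,d_-$ are all even. In that case:

- The $t$ average is a constant times $V^{-d/2}$.
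- The $\lambda^+$ average is $N^{-d_+}$ times a polynomial of weight $d_+$ in $E_2,E_4,E_6$. This equals $V^{-d_+/2}$ times a polynomial in $\mathcal G_2+3/(\pi\,\mathrm{Im}\,\zeta)$, $\mathcal G_4$ and $\mathcal G_6$.
- The $\lambda^-$ average has the conjugate form.

The monomial therefore contributes at order $V^{-j}$, with $2j=\sum_i(w_i-2)$. Its coefficient depends on $M$ and $N$ only through (4). Since $l\le2j$, its weight is at most $\sum_iw_i=2j+2l\le6j$. ∎

Equation (24) determines every coefficient by a finite calculation. For example,

$$
K_1=\big\langle\tfrac12V^3\mathcal F_3^2-V^2\mathcal F_4\big\rangle .
$$

It is evaluated with the brackets [20]

$$
\langle P_1\rangle=-\frac{E_2}{24},\quad\langle P_1^2\rangle=\frac{2E_4-E_2^2}{576},\quad\langle P_3\rangle=\frac{5E_2^2+2E_4}{960},\quad\langle P_2^2\rangle=\frac{5E_2^3-3E_2E_4-2E_6}{6480}.
$$

In particular, the coefficient of $\mathcal G_6$ in $K_1$ is $\pi^4(\nabla\zeta)^2/1620$.

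**Proof of Theorem 2.** Since $e_q=-2v$, Lemma 3 at $y=0$ gives

$$
e^{v(N-2Q)}|\Lambda_I|\le e^{-Nf-(\gamma sW-C)/N}
$$

in every sector. By (12), $\mathcal Z\le Ce^{-Vf}$, locally uniformly in $(h,v)$.

Apply this bound at $(h\pm1/N,v)$ and at $(h,v\pm1/M)$, and expand $f$ to first order. Let $\mathcal Z_{L,Q}$ be the contribution of the sector $(L,Q)$ to $\mathcal Z$. We find

$$
\sum_{L,Q}\mathcal Z_{L,Q}\,e^{Vf}\Big(e^{2|L-M\rho_L|}+e^{2|Q-N\rho_D|}\Big)\le C .
$$

Write $L-M\rho_L=k-\alpha$ and $Q-N\rho_D=k'-\beta$. The sectors with $|k|+|k'|>\ln^2N$ are negligible to all orders. The other sectors correspond to nearby points of $\mathcal R$, so Theorem 1 applies to them.

We expand $\sigma$, $\ln\Gamma$ and the $K_j$ about $(\rho_L,\rho_D)$. Because $\sigma_L=-2h$ and $\sigma_D=-2v$, the constant and linear terms of $\sigma$ cancel against the fields and $f$. By (3), the quadratic term is

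$$
\frac V2\mathcal D^2\sigma=\frac{\pi g}{\tau''}\,\big|k-\alpha+\tau(k'-\beta)\big|^2 .
$$

The remaining terms $V\mathcal D^w\sigma$, $\mathcal D^w\ln\Gamma$ and $V^{-j}\mathcal D^wK_j$ have degree $w$ in $(k-\alpha,k'-\beta)$. Their orders are $N^{2-w}$, $N^{-w}$ and $N^{-2j-w}$, respectively. Expanding the exponential gives (6), with the stated degrees and parities. The remainders are summable against the Gaussian weight, as before.

At first order, $\Psi_1/N=\mathcal D\ln\Gamma-\frac V6\mathcal D^3\sigma$. The identities $g/\tau''=N\sigma_{LL}/(2\pi M)$ and $d\ln\eta/d\tau=\pi iE_2/12$ turn this into (7). The leading term is identified with (1) in App. C. ∎

## V. Discussions

We have shown that in $\mathcal R$ the modified Coulombic partition function is the first term of a complete asymptotic series, with $g=2H^{-1/2}/\pi$. The coupling varies in this region. Appendix A gives

$$
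g=\frac12-\frac{\widetilde\Delta}\pi\sin\pi\rho_D+O(\widetilde\Delta^2).
$$

The error of Eq. (1) depends on commensurability. If $\alpha,\beta\in\{0,\frac12\}$, all odd orders in (6) cancel by parity, and the error is $O(N^{-2})$. In general it is of order $1/N$. Indeed, the Fourier coefficients of the first correction in $(\alpha,\beta)$ are a Gaussian times a polynomial of the same degree as $\Psi_1$. They can all vanish only if every third derivative of $\sigma$ vanishes at the point considered.

The individual terms of (6) give the joint distribution of the two winding numbers to all orders. The twisted boundary conditions $(l,l')$ of [5] multiply each sector by $e^{-\pi il(M-2L)+\pi il'(N-2Q)}$. Our errors are bounded sector by sector in absolute value, so (6) remains valid with these phases inserted.

Smallness of $\widetilde\Delta$ was used to solve (11) and its linearization, to fix the signs of $e_{hh}$, $e_{qq}$ and $\mathrm{Re}\,\omega$, and to control the full spectrum. Outside $\mathcal R$ and its mirror image, we would have to assume these properties, much as in [5]. The rest of the calculation does not need smallness. We therefore expect (5) and (6) throughout the critical phase at nonzero field, but this remains a conjecture. At zero field the expansion should fail, because umklapp terms produce noninteger powers of $N$ [15].

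## Appendix A: Variations of the Fermi points

The method of varying the ends of the Fermi sea is standard [5,24]. We use only the antisymmetry of $\Theta$.

Let $\nu=dx/2\pi$ on $[x_-,x_+]$, and write $p=p_\nu$ and $p_\pm=p(x_\pm)$. Let $X$ be the inverse function of $p$. On bounded holomorphic functions in a fixed neighborhood of the segment, define

$$
(\mathcal T\phi)(p)=\phi(p)+\frac1{2\pi}\int_{p_-}^{p_+}\Theta(p,p')\,\phi'(p')\,dp' .
$$

This operator is $1+O(\theta)$, hence invertible. Equation (11) reads $\mathcal TX=p$. Define $\hat\varepsilon$ by $\mathcal T\hat\varepsilon=-\Phi$, and let $\varepsilon=\hat\varepsilon\circ p$ be the dressed energy.

We first show that a variation $\dot\nu$ supported at the end points changes the energy by

$$
\dot{\mathcal E}=\dot\nu[\varepsilon]. \tag{A1}
$$

Put $\vartheta(x,x')=\Theta(p(x),p(x'))$, $\varepsilon_0=-\Phi\circ p$ and $\dot p=p'\xi$. Comparing the variation of (11) with its $x$ derivative gives the first equation below. The second is the definition of $\varepsilon$.

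$$
\xi(x)-\nu_{x'}[\partial_{x'}\vartheta(x,x')\,\xi(x')]=\dot\nu_{x'}[\vartheta(x,x')],\qquad\varepsilon_0(x)=\varepsilon(x)+\nu_{x'}[\vartheta(x,x')\,\varepsilon'(x')].
$$

Differentiate the second equation, pair it with $\xi$, and use antisymmetry and the first equation:

$$
\nu[\varepsilon_0'\xi]=\nu_x\big[\varepsilon'(x)\,\dot\nu_{x'}[\vartheta(x,x')]\big]=\dot\nu[\varepsilon-\varepsilon_0].
$$

Since $\dot{\mathcal E}=\dot\nu[\varepsilon_0]+\nu[\varepsilon_0'\xi]$, Eq. (A1) follows.

The coefficient of $t_k^+$ in $\mathcal F$ is therefore $\varepsilon^{(k)}(x_+)/(2\pi k!)$. At $t=0$, Eq. (18) gives $\varepsilon(-\bar x)=\overline{\varepsilon(x)}$, so the coefficient of $t_k^-$ is its conjugate. Moreover,

$$
2\pi\mathcal F_t=\varepsilon(x_+)-\varepsilon(x_-),\qquad2\mathcal F_q=\varepsilon(x_+)+\varepsilon(x_-). \tag{A2}
$$

In the rest of this appendix we define

$$
\omega=\varepsilon'(x_+)=\frac{\hat\varepsilon'(p_+)}{X'(p_+)},\qquad\nabla=\frac1{X'(p_+)}\frac\partial{\partial p_+}\quad\text{at fixed }p_-.
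$$

We show that these agree with the expressions in Sec. III. The pair $p_\pm$ can serve as coordinates because $p_\pm=x_\pm+O(\theta)$.

Let $\mathcal T\Xi=-\Theta(\cdot,p_+)/2\pi$ and $\Xi_\pm=\Xi(p_\pm)$. For both $\phi=X$ and $\phi=\hat\varepsilon$, differentiating the integral equation gives $\partial_{p_+}\phi(p)=\phi'(p_+)\,\Xi(p)$. Hence

$$
\nabla x_+=1+\Xi_+,\qquad\nabla x_-=\Xi_-,\qquad\nabla[\varepsilon(x_\pm)]=\omega\,\nabla x_\pm,\qquad\nabla\omega=\varepsilon''(x_+). \tag{A3}
$$

In the last relation, the terms containing $\Xi'(p_+)$ cancel between the numerator and denominator of $\omega$.

By (A2) and (A3), $\nabla\mathcal F_t=\omega\nabla q$ and $\nabla\mathcal F_q=\omega\nabla t$. Equivalently,

$$
\mathcal F_{tt}\nabla t=(\omega-\mathcal F_{tq})\nabla q,\qquad\mathcal F_{qq}\nabla q=(\omega-\mathcal F_{tq})\nabla t .
$$

Thus $(\omega-\mathcal F_{tq})^2=\mathcal F_{tt}\mathcal F_{qq}$. At $t=0$, $\mathcal F_{tq}=\frac i2e_{hq}$ is imaginary and $\mathrm{Re}\,\omega=s[u+O(\theta)]>0$. This selects the positive square root, so $\omega=-i\zeta$ and $\nabla t=2\pi g\,\nabla q$.

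Finally, multiply the equation for $\Xi$ by $\Xi'$ and integrate. The double integral vanishes by antisymmetry, leaving

$$
\tfrac12(\Xi_+^2-\Xi_-^2)=\frac1{2\pi}\int_{p_-}^{p_+}\Theta(p_+,p)\,\Xi'(p)\,dp=-\Xi_+ .
$$

Therefore $(\nabla x_+)^2-(\nabla x_-)^2=4\pi\,\nabla t\,\nabla q=1$. This plays the role of the identity $J=1$ in [5]. It gives

$$
2\pi\nabla q=1+\Xi_+-\Xi_-=(2g)^{-1/2},
$$

and hence $\nabla=(8g)^{-1/2}(ig\,\partial_h+\pi^{-1}\partial_q)$. The relation $\varepsilon''(x_+)=\nabla\omega$ extends the band-curvature formula of [16] to the asymmetric model.

To first order, $\Xi_+-\Xi_-=\Theta(-\pi q,\pi q)/2\pi=(\widetilde\Delta/\pi)\sin\pi q$. This gives the expansion of $g$ quoted in Sec. V.

## Appendix B: Proof of Lemma 3

The function $R$ may vanish outside $\Pi$, so we begin with a smooth majorant. Let $G(p)=s^{-1}\ln|R(p)|$ on $|\mathrm{Im}\,p|\le2\kappa$. As a function of $p$ and $(B,s)\in\mathcal K$, it is continuous with values in $[-\infty,\infty)$ and smooth where finite.

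Choose a smooth nondecreasing function $\chi$ with $\chi(z)\ge z$. Require it to be constant near $-\infty$, and equal to $z$ for $z\ge\min_{\mathcal K\times\Pi}G$. Put $U=\chi\circ G$. Then:

- $U$ is bounded in $C^2$, uniformly on $\mathcal K$, and $U(-\bar p)=U(p)$.
- $|R|\le e^{sU}$ everywhere, and $sU=\mathrm{Re}\,\Phi$ on $\Pi$.
- By (16), $U$ is nonincreasing on $[0,\pi]$, with $U'\le-\gamma$ on $[\pi q_0/2,\pi(1-q_0/2)]$.

Since $e^{sU}$ is bounded below, $|2\Delta r-BR|\le e^{-h_0}e^{sU}$ for small $\Delta_0$. Equation (10) then gives

$$
|\Lambda_I|\le(1+e^{-h_0N})\,|\Lambda_*|\,e^{Ns\,\mathcal U[\nu_I]},\qquad\mathcal U[\nu]=\int U\circ p_\nu\,d\nu . \tag{B1}
$$

Here $p_\nu$ is the solution on the strip.

Let $\nu_0=dx/2\pi$ on $[-\pi q,\pi q]$, and let $p_0=p_{\nu_0}$. For a positive measure $\nu$ of mass at most one, put $\dot\nu=\nu-\nu_0$. Let $d$ be its norm in the dual of $C^1$ on the circle. By Lemma 1, in the norm of $\mathcal H$,

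$$
p_\nu-p_0=\int k(\cdot,x')\,d\dot\nu(x')+O(\theta d^2),\qquad\|p_\nu-p_0\|=O(\theta d).
$$

The kernel $k(\cdot,x')$ is the derivative of $p_\nu$ at $\nu_0$ in the direction $\delta_{x'}$. It is holomorphic in both variables and is $O(\theta)$.

Now split

$$
\mathcal U[\nu]-\mathcal U[\nu_0]=\int U\circ p_0\,d\dot\nu+\int(U\circ p_\nu-U\circ p_0)\,d\nu_0+\int(U\circ p_\nu-U\circ p_0)\,d\dot\nu .
$$

The last integrand is $O(\theta d)$ in $C^1$, so the last term is $O(\theta d^2)$. Taylor expansion of the middle term gives

$$
\mathcal U[\nu]-\mathcal U[\nu_0]=\int Y\,d\dot\nu+O(\theta d^2), \tag{B2}
$$

$$
Y(x')=U(p_0(x'))+s^{-1}\,\mathrm{Re}\int\Phi'(p_0(x))\,k(x,x')\,d\nu_0(x).
$$

The function $Y$ is bounded in $C^2$, and $\|Y-U\|_{C^1}=O(\theta)$. By (18), $\mathcal U$ is invariant under mirror reflection of $\nu$, so $Y$ is even. For small $\theta$, the function $Y_0=Y-Y(\pi q)$ therefore satisfies

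$$
\mathrm{sgn}(\pi q-|x|)\,Y_0(x)\ge\gamma\,\big|\,|x|-\pi q\,\big|\qquad(|x|\le\pi). \tag{B3}
$$

Also $s\,\mathcal U[\nu_0]=-\mathcal F_0$. Differentiating this in $q$ with (B2) gives $sY(\pi q)=-\partial_q\mathcal F_0$.

Take $\nu=\nu_I$ and let $n_I=|I\triangle I_*|$. At most $4j+2$ points of $\mathbb K$ lie within distance $j$ of $\pm qN/2$. Hence

$$
n_I^2\le C(1+W).
$$

The points $x_k$, $k\in I_*$, are the midpoints of cells whose union has its ends within $O(1/N)$ of $\pm\pi q$. This has two consequences. First, $d\le C(1+n_I)/N$. Second, since $Y_0$ vanishes at $\pm\pi q$, the midpoint rule gives

$$
\int Y_0\,d(\nu_{I_*}-\nu_0)=O(N^{-2}).
$$

By (B3) and $|y|\le\pi/N$,

$$
\int Y_0\,d(\nu_I-\nu_{I_*})\le\frac{-\gamma W+Cn_I}{N^2}.
$$

Substituting these estimates in (B2), we obtain

$$
\mathcal U[\nu_I]-\mathcal U[\nu_0]-Y(\pi q)\Big(\frac QN-q\Big)\le\frac{-\gamma W+C(1+n_I)+C\theta(1+W)}{N^2}\le\frac{-\gamma W/2+C}{N^2}
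$$

for small $\theta$. With (B1) and the definition of $e$, this proves (23). ∎

## Appendix C: Modular properties

Let $(\varpi_1,\varpi_2)$ be a positively oriented basis of the period lattice $N\mathbb Z+M\zeta\mathbb Z$, and let $\tau=\varpi_2/\varpi_1$. Put $E_2^*=E_2-3/(\pi\tau'')$, $E_4^*=E_4$ and $E_6^*=E_6$. For the basis $(N,M\zeta)$, Eq. (4) reads

$$
\mathcal G_{2k}=V^k\varpi_1^{-2k}E_{2k}^*(\tau).
$$

The function $E_{2k}^*$ has modular weight $2k$, and $\sqrt{\tau''}\,|\eta(\tau)|^2$ is invariant. Hence $\mathcal G_{2k}$, $\Gamma$ and every $K_j$ are independent of the basis.

Interchanging rows and columns sends $\tau$ to $1/\bar\tau$, preserves $\Gamma$, and sends $\mathcal G_{2k}$ to $\bar\zeta^{2k}\bar{\mathcal G}_{2k}$. Both theorems therefore hold in the same form in the mirror image of $\mathcal R$. This covers $h=0$, $v\ne0$ for small $\Delta$.

Finally, with $b=n-\beta$, Poisson summation gives

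$$
\sum_me^{-2\pi im\alpha}\,\mathsf q^{\Delta_{m,b}}\bar{\mathsf q}^{\bar\Delta_{m,b}}=e^{-\pi g\tau''b^2}\sum_me^{-\pi\tau''m^2/g+2\pi im(\tau'b-\alpha)}=\sqrt{\frac g{\tau''}}\sum_ke^{-\pi g|k-\alpha+\tau b|^2/\tau''}.
$$

Summing over $n$ identifies Eq. (1) with the leading term of Eq. (6).
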